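\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title[Exponential families on permutations via one transposition]{Limits of exponential families on permutations via one transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Mukherjee's limit theorem for exponential families on permutations, for an arbitrary continuous weight function. Swapping two entries of the permutation shows that its empirical measure, suitably reweighted, is close to a product measure. This one second moment bound gives the existence of the limiting measure, the form of its density, and convergence to it. The limiting normalizing constant then follows by integration. The proof uses no large deviation theory, no enumeration of permutations, and no existence theorem for entropy minimizers. The large deviation principle for uniform permutations is recovered as a corollary.
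\end{abstract}

\maketitle

\section{Introduction}

Non uniform models for rankings go back at least to Mallows (\cite{Mallows}) in 1957, who let the probability of a permutation decay exponentially with its distance from a central one. See \cite[Ch.~5,6]{D} for the usual distances and their statistical uses. For distances such as Spearman's footrule and rank correlation no closed form of the normalizing constant is known, and so likelihood based inference has to rely on asymptotics. These were worked out by Mukherjee (\cite{Muk}), in the language of permutation limits (\cite{HKMRS}, see also the survey \cite{BFW}). His main theorem identifies the limit of the log normalizing constant and the limit of the random permutation, and consistency of the MLE is a direct consequence. This paper gives an elementary proof of that theorem.

\subsection{The model}

Given a continuous function $f:[0,1]^2\to\R$ and $\theta\in\R$, consider the p.m.f.\ on $S_n$
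\begin{equation}\label{model}
\Q_{n,f,\theta}(\pi):=\exp\Big(\theta\sum_{i=1}^nf(i/n,\pi(i)/n)-Z_n(f,\theta)\Big),
\end{equation}
where $Z_n(f,\theta)$ is the log normalizing constant. Write $Z_n(0):=Z_n(f,0)=\log n!$. The footrule model corresponds to $f(x,y)=-|x-y|$, and the rank correlation model to $f(x,y)=xy$.

\begin{defn}
Write $\cP$ for the set of probability measures on $[0,1]^2$ with the weak topology, and $\cM$ for the closed subset of measures whose two marginals are uniform. Let $u\in\cM$ be Lebesgue measure, let $\mu[f]:=\int fd\mu$, and let $D(\cdot\|\cdot)$ be the Kullback-Leibler divergence. The empirical measure of $\pi\in S_n$ is
\[\nu_\pi:=\frac1n\sum_{i=1}^n\delta_{(i/n,\pi(i)/n)}\in\cP.\]
\end{defn}

Both marginals of $\nu_\pi$ are uniform on $\{1/n,\dots,1\}$, so every limit point of such measures as $n\to\infty$ lies in $\cM$.

\begin{defn}
Call $f$ \emph{additive} if $f(x,y)=\phi(x)+\psi(y)$ for some functions $\phi,\psi$. Write $\cC$ for the class of continuous $f\not\equiv0$ whose integral along every horizontal and every vertical section of the square vanishes.
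\end{defn}

No $f\in\cC$ is additive, since otherwise $u[f^2]=u[f\cdot(\phi(x)+\psi(y))]=0$.

\subsection{Statement of main results}

The following is the main theorem of \cite{Muk} (Theorem 1.5 in the journal version).

\begin{thm}\label{main}
For every continuous $f:[0,1]^2\to\R$ and every $\theta\in\R$ the model \eqref{model} has the following properties.
\begin{enumerate}[(a)]
\item One has
\[\lim_{n\to\infty}\frac{Z_n(f,\theta)-Z_n(0)}{n}=Z(f,\theta):=\sup_{\mu\in\cM}\{\theta\mu[f]-D(\mu\|u)\}.\]

\item Exactly one measure $\mu_{f,\theta}\in\cM$ attains this supremum, and under $\Q_{n,f,\theta}$ one has $\nu_\pi\to\mu_{f,\theta}$ weakly in probability.

\item There are continuous functions $a_{f,\theta},b_{f,\theta}$ on $[0,1]$ such that the density of $\mu_{f,\theta}$ is
\[g_{f,\theta}(x,y)=e^{\theta f(x,y)+a_{f,\theta}(x)+b_{f,\theta}(y)},\quad\text{and}\quad Z(f,\theta)=-\int_0^1[a_{f,\theta}(x)+b_{f,\theta}(x)]dx.\]
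If $a,b\in L^1[0,1]$ and $e^{\theta f(x,y)+a(x)+b(y)}$ is the density of a measure in $\cM$, then $a=a_{f,\theta}+c$ and $b=b_{f,\theta}-c$ almost everywhere, for some constant $c$.

\item The map $\theta\mapsto Z(f,\theta)$ is convex and continuously differentiable, with
\[Z'(f,\theta)=\lim_{n\to\infty}\frac1nZ_n'(f,\theta)=\mu_{f,\theta}[f].\]
If $f$ is not additive, and in particular if $f\in\cC$, then $Z'(f,\cdot)$ is strictly increasing.
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{Muk} the theorem is stated for $f\in\cC$, with $a_{f,\theta},b_{f,\theta}\in L^1[0,1]$. The uniqueness asserted there has to be read up to the constant $c$, which leaves the density unchanged.
\end{remark}

The original proof starts from a large deviation principle. In the present approach that principle is a consequence of the theorem, and so it remains available for its other uses in \cite{Muk}.

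\begin{cor}\label{ldp}
Let $\P_n$ be the uniform distribution on $S_n$. Set $I(\mu):=D(\mu\|u)$ for $\mu\in\cM$, and $I(\mu):=\infty$ for $\mu\in\cP\setminus\cM$. Then $I$ has compact level sets, and for all open $U\subset\cP$ and closed $F\subset\cP$ one has
\[\liminf_{n\to\infty}\frac1n\log\P_n(\nu_\pi\in U)\ge-\inf_UI,\qquad\limsup_{n\to\infty}\frac1n\log\P_n(\nu_\pi\in F)\le-\inf_FI.\]
\end{cor}

\subsection{Earlier proofs}

The usual route to Theorem \ref{main} has two substantial inputs. The first is Corollary \ref{ldp}, which is due to Trashorras (\cite{Tr}). It was proved again in \cite{Muk}, by counting the permutations with prescribed occupation numbers on a grid, and by Kenyon, Kr\'al', Radin and Winkler (\cite{KKRW}). It can also be deduced from Sanov's theorem by ranking i.i.d.\ points, and Borga, Das, Mukherjee and Winkler (\cite{BDMW}) treat the ranks of a general i.i.d.\ sample. Varadhan's lemma then gives parts (a) and (b). The second input, needed for part (c), is the existence of the functions $a_{f,\theta},b_{f,\theta}$, known as Schr\"odinger potentials. In \cite{Muk} this is quoted from Csisz\'ar (\cite{Cs}); see also \cite{Beu,RT}.

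More recent work has gone after finer asymptotics of the normalizing constant. Harchaoui, Liu and Pal (\cite{HLP}) obtained these with the grid replaced by i.i.d.\ points. The analogue for \eqref{model} was conjectured by Pal (\cite{Pal}), and proved under various assumptions on $f$ in \cite{Tri,OS,DLP}. These results are sharper than part (a) and harder to prove, and they take the potentials as given. The law of large numbers in \cite{DLP} again comes from the large deviation principle and Varadhan's lemma.

\subsection{Main contributions}

This paper replaces both inputs by one second moment bound, Lemma \ref{swap}, proved by pairing each permutation with the one obtained from it by a fixed transposition. No probability is estimated on the exponential scale. The potentials need no separate construction, as they are read off from a limit point of $\nu_\pi$. Beyond basic integration theory, the proof of Theorem \ref{main} uses three textbook facts:
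\begin{enumerate}[(i)]
\item The space $\cP$ is compact and metrizable.
\item A measure in $\cP$ is determined by its moments (by the Weierstrass approximation theorem).
\item One has $D(\nu\|\mu)\ge0$, with equality only if $\nu=\mu$. If $\nu,\mu$ have densities $p,q$, then $D(\nu\|\mu)\ge\frac12\|p-q\|_1^2$ (Pinsker's inequality).
\end{enumerate}

Several of the ideas have a history. The antisymmetry argument in Lemma \ref{swap} is the method of exchangeable pairs, in the form used by Chatterjee (\cite{Ch1,Ch2}) for mean field equations and pseudo-likelihood. It is applied with transpositions in \cite{Muk} itself, for the different purpose of bounding the pseudo-likelihood score. That the optimizer is characterized by its behavior under exchanging second coordinates is the cyclical invariance of Bernton, Ghosal and Nutz (\cite{BGN,GNB}), and in \cite{GNB} the optimizer is constructed as a weak limit of solutions of discrete problems. The identity in Lemma \ref{entropy} goes back to \cite{Cs}, and integrating $Z_n'$ in $\theta$ is a standard device which also appears in \cite{Muk}. What seems to be new is the observation that the transposition argument, applied to reweighted covariances, makes every limit of typical permutations factorize, and that this is enough for the whole theorem.

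\subsection{Outline}

Section \ref{sec:eg} explains the idea on the rank correlation model, and is not needed for the proofs. Appendix \ref{sec:proof} contains the complete proof of Theorem \ref{main}. Appendix \ref{sec:ldp} deduces Corollary \ref{ldp}.

\section{An example: Spearman's rank correlation}\label{sec:eg}

Take $f(x,y)=xy$. If $\theta=0$ the permutation is uniform. The covariance of the two coordinates under $\nu_\pi$ equals $\frac{n^2-1}{12n^2}$ times Spearman's correlation coefficient, which is well known to have mean $0$ and variance $1/(n-1)$. Thus the coordinates are asymptotically uncorrelated.

If $\theta>0$ the model rewards a point at $(x,y)$ with a factor $e^{\theta xy}$, and the coordinates become positively correlated. Now undo the reward after sampling, by giving each point $(x,y)$ of the permutation a mass proportional to $e^{-\theta xy}$. Lemma \ref{swap} shows that the covariance under this reweighted measure is again $O_P(n^{-1/2})$, and that the same is true of the covariance of $x^k$ and $y^l$ for all $k,l$. For a limit $\mu$ of $\nu_\pi$, the measure $e^{-\theta xy}\mu(dx,dy)$ is therefore a product. Its two factors are $e^{a_{f,\theta}(x)}dx$ and $e^{b_{f,\theta}(y)}dy$.

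\section{Appendix: Proof of the main result}\label{sec:proof}

\subsection{The transposition bound}

\begin{defn}
Fix $f$ and $\theta$, and set $w:=e^{-\theta f}$ and $K:=\max w$. For $\mu\in\cP$ and integers $k,l\ge0$ let
\[\Delta_{kl}(\mu):=\mu[wx^ky^l]\,\mu[w]-\mu[wx^k]\,\mu[wy^l],\qquad R(\mu):=\sum_{k,l\ge0}2^{-k-l}\Delta_{kl}(\mu)^2.\]
Each $\Delta_{kl}$ is continuous on $\cP$ with $|\Delta_{kl}|\le K^2$, and so $R$ is continuous on $\cP$.
\end{defn}

\begin{lem}\label{swap}
Under $\Q_{n,f,\theta}$ one has $\E\,\Delta_{kl}(\nu_\pi)^2\le4K^4/n$ for all $k,l$. Hence $\E R(\nu_\pi)\le16K^4/n$.
\end{lem}

\begin{proof}
Write $\Q:=\Q_{n,f,\theta}$ and $H(\pi):=\Delta_{kl}(\nu_\pi)$. Then $H=n^{-2}\sum_{i,j=1}^nh_{ij}$, where
\[h_{ij}(\pi):=w\Big(\frac in,\frac{\pi(i)}n\Big)\,w\Big(\frac jn,\frac{\pi(j)}n\Big)\Big(\frac in\Big)^k\Big[\Big(\frac{\pi(i)}n\Big)^l-\Big(\frac{\pi(j)}n\Big)^l\Big].\]
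Note that $|h_{ij}|\le K^2$ and $h_{ii}=0$. Fix $i\ne j$, and let $\pi^{ij}$ be $\pi$ with the values $\pi(i)$ and $\pi(j)$ interchanged. In the product $\Q(\pi)h_{ij}(\pi)$ the two factors $w$ cancel the $i$th and $j$th terms of the exponent in \eqref{model}. After this cancellation $\pi(i)$ and $\pi(j)$ appear only in the square bracket, and so
\[\Q(\pi^{ij})h_{ij}(\pi^{ij})=-\Q(\pi)h_{ij}(\pi).\]
Multiplying by $H(\pi^{ij})$ and summing over $\pi\in S_n$ gives $\E[h_{ij}(\pi)H(\pi)]=-\E[h_{ij}(\pi)H(\pi^{ij})]$. The interchange affects at most $4n$ of the $n^2$ terms $h_{rs}$, each by at most $2K^2$, so that $|H(\pi)-H(\pi^{ij})|\le8K^2/n$. Therefore
\[\E[h_{ij}(\pi)H(\pi)]=\frac12\E\big[h_{ij}(\pi)\big(H(\pi)-H(\pi^{ij})\big)\big]\le\frac{4K^4}{n}.\]
Averaging over $(i,j)$ gives $\E H^2\le4K^4/n$.
\end{proof}

\subsection{The limiting measure}

The next two lemmas show that a zero of $R$ in $\cM$ has to be the optimizer.

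\begin{lem}\label{factor}
If $\mu\in\cM$ and $R(\mu)=0$, then $\mu$ has a density $e^{\theta f(x,y)+a(x)+b(y)}$ with $a,b$ continuous.
\end{lem}

\begin{proof}
Since all $\Delta_{kl}(\mu)$ vanish, the probability measure $w\,d\mu/\mu[w]$ has the same moments as the product of its marginals, and so is equal to that product. Thus
\[\mu(dx,dy)=e^{\theta f(x,y)}\alpha(dx)\beta(dy)\]
for some finite non zero measures $\alpha,\beta$ on $[0,1]$. Taking first marginals gives $dx=A(x)\alpha(dx)$, where $A(x):=\int e^{\theta f(x,y)}\beta(dy)$ is continuous and strictly positive. Hence $\alpha(dx)=e^{a(x)}dx$ with $a:=-\log A$. The same argument applies to $\beta$.
\end{proof}

\begin{lem}\label{entropy}
Suppose $\mu\in\cM$ has a density $e^{\theta f(x,y)+a(x)+b(y)}$ with $a,b\in L^1[0,1]$. Then for every $\nu\in\cM$
\begin{equation}\label{identity}
\theta\nu[f]-D(\nu\|u)=-\int_0^1[a(x)+b(x)]dx-D(\nu\|\mu).
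\end{equation}
Consequently $Z(f,\theta)=-\int_0^1[a(x)+b(x)]dx$, and $\mu$ is the only measure attaining the supremum which defines $Z(f,\theta)$.
\end{lem}

\begin{proof}
The measures $\mu$ and $u$ have the same null sets, so both sides of \eqref{identity} are $-\infty$ unless $\nu\ll u$. If $\nu\ll u$, integrate
\[\log\frac{d\nu}{du}=\log\frac{d\nu}{d\mu}+\theta f(x,y)+a(x)+b(y)\]
against $\nu$. As $\nu$ has uniform marginals, $a(x)+b(y)$ is $\nu$-integrable with integral $\int_0^1[a(x)+b(x)]dx$, which proves \eqref{identity}. The last claim follows from fact (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (b) and (c) are proved first.

\medskip\noindent
\emph{Part (b).} Let $G_n:=\{\pi\in S_n:R(\nu_\pi)\le n^{-1/2}\}$. By Lemma \ref{swap} and Markov's inequality $\Q_{n,f,\theta}(G_n)\to1$, and in particular $G_n$ is non empty for large $n$. For any choice of $\pi_n\in G_n$, all limit points of $\nu_{\pi_n}$ lie in
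\[\cN:=\{\mu\in\cM:R(\mu)=0\},\]
because $R$ is continuous. Since $\cP$ is compact, $\cN$ is non empty. By Lemmas \ref{factor} and \ref{entropy} any element of $\cN$ is the unique maximizer in (a). So this maximizer $\mu_{f,\theta}$ exists, $\cN=\{\mu_{f,\theta}\}$, and $\nu_{\pi_n}\to\mu_{f,\theta}$ for every choice of $\pi_n\in G_n$. Let $d$ be a metric for $\cP$, and choose $\pi_n\in G_n$ to maximize $d(\nu_{\pi_n},\mu_{f,\theta})$. This gives $\max_{\pi\in G_n}d(\nu_\pi,\mu_{f,\theta})\to0$, and (b) follows as $\Q_{n,f,\theta}(G_n)\to1$.

\medskip\noindent
\emph{Part (c).} Since $\mu_{f,\theta}\in\cN$, the two formulas are given by Lemmas \ref{factor} and \ref{entropy}. By Lemma \ref{entropy} any other pair $(a,b)$ as in the statement also defines the measure $\mu_{f,\theta}$. Thus $a(x)-a_{f,\theta}(x)=b_{f,\theta}(y)-b(y)$ for almost every $(x,y)$, and by Fubini's theorem both sides are almost everywhere equal to one constant.

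\medskip\noindent
\emph{Parts (d) and (a).} Drop $f$ from the notation, and set $m(t):=\mu_t[f]$. Taking $\theta=t$ and $\nu=\mu_s$ in \eqref{identity}, and using $Z(s)=sm(s)-D(\mu_s\|u)$, gives
\begin{equation}\label{bregman}
Z(t)-Z(s)-(t-s)m(s)=D(\mu_s\|\mu_t).
\end{equation}
Add to this the same identity with $s$ and $t$ interchanged. By Pinsker's inequality,
\begin{equation}\label{sym}
(t-s)\big(m(t)-m(s)\big)=D(\mu_s\|\mu_t)+D(\mu_t\|\mu_s)\ge\|g_t-g_s\|_1^2.
\end{equation}
Since $|m(t)-m(s)|\le\|f\|_\infty\|g_t-g_s\|_1$, it follows that $|m(t)-m(s)|\le\|f\|_\infty^2|t-s|$. By the equality in \eqref{sym}, the quantity in \eqref{bregman} then lies between $0$ and $\|f\|_\infty^2(t-s)^2$. So $Z$ is differentiable, with continuous derivative $Z'=m$. By \eqref{sym} the function $m$ is non decreasing, and so $Z$ is convex. If $m(s)=m(t)$ for some $s\ne t$, then \eqref{sym} forces the continuous functions $g_s$ and $g_t$ to coincide, and taking logarithms shows that $f$ is additive.

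Finally, differentiating the finite sum $e^{Z_n(t)}$ and using part (b) gives
\[\frac1nZ_n'(t)=\E_{\Q_{n,f,t}}\nu_\pi[f]\to m(t)=Z'(t)\]
for every $t$, all terms being bounded in absolute value by $\|f\|_\infty$. This completes (d). Since $Z(0)=0$, bounded convergence gives
\[\frac{Z_n(\theta)-Z_n(0)}n=\int_0^\theta\frac1nZ_n'(t)dt\to\int_0^\theta Z'(t)dt=Z(\theta),\]
which is (a).
\end{proof}

\section{Appendix: Proof of Corollary \ref{ldp}}\label{sec:ldp}

The argument is Cram\'er's change of measure, with Theorem \ref{main} supplying the law of large numbers for the tilted models. It uses the Donsker-Varadhan formula (\cite[Lemma 6.2.13]{DZ}), which says that for $\mu\in\cP$
\begin{equation}\label{DV}
D(\mu\|u)=\sup_{f\text{ continuous}}\{\mu[f]-\log u[e^f]\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{ldp}]
As $\cM$ is closed, \eqref{DV} shows that $I$ is lower semi continuous on the compact space $\cP$, and so its level sets are compact. By part (a) of Theorem \ref{main}, for every continuous $f$ one has
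\begin{equation}\label{tilt}
\P_n(\pi)=\Q_{n,f,1}(\pi)\,e^{-n(\nu_\pi[f]-Z(f,1))+o(n)},
\end{equation}
where the term $o(n)$ does not depend on $\pi$.

\medskip\noindent
\emph{Upper bound.} Fix a real $c<\inf_FI$. By compactness of $F$ it is enough to find, for each $\mu\in F$, a neighborhood $V$ with $\P_n(\nu_\pi\in V)\le e^{-nc+o(n)}$. If $\mu\notin\cM$, a closed neighborhood disjoint from $\cM$ contains no $\nu_\pi$ once $n$ is large. If $\mu\in\cM$, use \eqref{DV} to choose a continuous $f$ with $\mu[f]-\log u[e^f]>c$. By \eqref{DV} again $Z(f,1)\le\log u[e^f]$. Thus $V:=\{\nu:\nu[f]-Z(f,1)>c\}$ is a neighborhood of $\mu$, and \eqref{tilt} gives the required bound.

\medskip\noindent
\emph{Lower bound.} Fix $\mu\in U$ with $I(\mu)<\infty$, and let $g$ be its density. It is enough to show that the lower limit is at least $-I(\mu)$. One may assume that $g$ is continuous and strictly positive. Indeed, convolve $g$ on the torus $\R^2/\mathbb{Z}^2$ with a continuous strictly positive approximate identity. The resulting densities are continuous and strictly positive, and converge to $g$ in $L^1$, so the corresponding measures eventually lie in $U$. Being averages of translates of $g$, they have uniform marginals, and by Jensen's inequality their divergence from $u$ is at most $I(\mu)$.

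Now set $f:=\log g$, so that $\mu[f]=I(\mu)$. Lemma \ref{entropy} with $a=b=0$ gives $\mu_{f,1}=\mu$ and $Z(f,1)=0$. For $\epsilon>0$ the set $V:=\{\nu\in U:\nu[f]<I(\mu)+\epsilon\}$ is a neighborhood of $\mu$, and so $\Q_{n,f,1}(\nu_\pi\in V)\to1$ by part (b) of Theorem \ref{main}. Summing \eqref{tilt} over this event gives
\[\P_n(\nu_\pi\in U)\ge e^{-n(I(\mu)+\epsilon)+o(n)}.\]
As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
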